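\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{enumerate}
\usepackage[all]{xy}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\thlabel}[1]{\label{th:#1}}
\newcommand{\thref}[1]{Theorem~\ref{th:#1}}
\newcommand{\selabel}[1]{\label{se:#1}}
\newcommand{\seref}[1]{Section~\ref{se:#1}}
\newcommand{\lelabel}[1]{\label{le:#1}}
\newcommand{\leref}[1]{Lemma~\ref{le:#1}}
\newcommand{\prlabel}[1]{\label{pr:#1}}
\newcommand{\prref}[1]{Proposition~\ref{pr:#1}}
\newcommand{\colabel}[1]{\label{co:#1}}
\newcommand{\coref}[1]{Corollary~\ref{co:#1}}
\newcommand{\eqlabel}[1]{\label{eq:#1}}
\newcommand{\equref}[1]{(\ref{eq:#1})}

\newcommand{\Hom}{{\sf Hom}}
\newcommand{\End}{{\sf End}}
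\newcommand{\Vect}{{\sf Vect}}
\newcommand{\Rep}{{\sf Rep}}
\newcommand{\Ind}{{\sf Ind}}
\newcommand{\Lie}{{\sf Lie}}
\newcommand{\LieAlg}{{\sf LieAlg}}
\newcommand{\LieCoAlg}{{\sf LieCoAlg}}
\newcommand{\Hpfalg}{{\sf HpfAlg}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}

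\begin{document}
\title[Ado's theorem for generalized Lie algebras]{On Ado's theorem and Lie's third theorem for generalized Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Ado's theorem and Lie's third theorem fail for Lie algebras in symmetric tensor categories of characteristic zero, and that the failure is governed by growth. A symmetric tensor category is super-Tannakian if and only if every Lie superalgebra in it has a faithful module of finite length. The same is true for Lie algebras if the category has a non-zero object of dimension zero, or if all its dimensions are algebraic numbers. The counterexamples have a non-zero central element that is invisible to the Sweedler dual of the enveloping algebra, so they embed in the Lie algebra of no affine group scheme. In Deligne's categories $\Rep(GL_t)$, $\Rep(O_t)$ and $\Rep(S_t)$, Ado's theorem holds exactly when $t$ is transcendental.
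\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction and motivation}

Hopf algebra duality provides a way to pass from Lie algebras to groups. Let $\fg$ be a finite-dimensional Lie algebra over a field of characteristic $0$. The Sweedler dual $U(\fg)^\circ$ of its enveloping algebra is a commutative Hopf algebra, that is, the coordinate ring of an affine group scheme. The indecomposables $Q(U(\fg)^\circ)$ form a Lie coalgebra in the sense of Michaelis \cite{Mich}, whose dual is the Lie algebra of this group scheme. The two paths in the diagram
\[
\xymatrix{
\LieAlg \ar[rr]^-U \ar[d]_{(-)^*} && \Hpfalg \ar[d]^{(-)^\circ}\\
\LieCoAlg && \Hpfalg \ar[ll]^-{Q}
}
\]
are compared by a natural morphism of Lie coalgebras
\begin{equation}\eqlabel{q}
q_\fg:Q(U(\fg)^\circ)\to\fg^*.
\end{equation}
Ado's theorem \cite{Ado}, which says that $\fg$ has a faithful finite-dimensional module, is equivalent to the surjectivity of $q_\fg$. It is also equivalent to the algebraic form of Lie's third theorem: $\fg$ embeds in the Lie algebra of an affine group scheme. In view of Michaelis' isomorphism $Q(H)^*\cong P(H^\circ)$ \cite{Mich2}, it states that $\fg$ survives among the primitive elements of the double dual $U(\fg)^{\circ\circ}$.

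Goyvaerts and Vercruysse \cite{GV} extended Michaelis' duality to Lie algebras and Hopf algebras in additive symmetric monoidal categories. Their isomorphisms come from adjunctions. They hold however small the dual Hopf algebra may be, and so they do not tell whether the duality loses information about a generalized Lie algebra. The natural setting for this question is that of symmetric tensor categories, whose objects play the role of finite-dimensional vector spaces. Lie theory in this setting has been developed by several authors, see \cite{Rum,Et,ACEOPS}. In particular, the Poincar\'e--Birkhoff--Witt theorem holds there in characteristic $0$, and versions of Engel's theorem and Cartan's criterion are proved in \cite{ACEOPS}. Ado's theorem is known for Lie superalgebras \cite{Kac}. To our knowledge, it had not been decided whether it holds in every symmetric tensor category.

In this paper we show that it does not, and that its validity is tied to the best known structural property of such a category. By a theorem of Deligne \cite{Del02}, a symmetric tensor category $\Cc$ over an algebraically closed field of characteristic $0$ is super-Tannakian exactly when it has moderate growth. We prove the following.
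\begin{enumerate}[(1)]
\item $\Cc$ has moderate growth if and only if Ado's theorem holds for all Lie superalgebras in $\Cc$ (\coref{super}).
\item If $\Cc$ has a non-zero object of dimension $0$, or if all dimensions in $\Cc$ are algebraic numbers, then $\Cc$ has moderate growth if and only if Ado's theorem holds for all Lie algebras in $\Cc$ (\thref{main}).
\item Ado's theorem holds in Deligne's categories $\Rep(GL_t)$, $\Rep(O_t)$ and $\Rep(S_t)$ if and only if $t$ is transcendental (\thref{Deligne}).
\end{enumerate}
In each statement, Ado's theorem can be replaced by Lie's third theorem, or by the surjectivity of \equref{q}. The third statement shows that the hypothesis in the second cannot be omitted.

The counterexamples are constructed in \seref{counter}. Let $V$ be an object of dimension $0$ that no Schur functor annihilates. The identity $z$ of $V$ is traceless, hence a central element of $\fsl(V)$. We show that $z$ acts diagonalizably, with integer eigenvalues, on every module of finite length. Gluing the centres of two copies of $\fsl(V)$ with an irrational slope then gives a Lie algebra without a faithful module. This last step is borrowed from the example of Douady and Lazard \cite{DL} of a Banach Lie algebra that has no Lie group (see also \cite{vEK}), where $V$ is a Hilbert space. The new point is the integrality of $z$. It rests on the fact that $V$, like a Hilbert space, becomes isomorphic to $V\oplus V$ after a base change, which we deduce from the universal property of Entova-Aizenbud, Hinich and Serganova \cite{EHS}.

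The positive results come from a uniform version of the classical theorem of Ado, which we prove in \seref{Ado}. We apply it to Deligne's categories in \seref{Deligne}.

\section{Preliminaries}

\subsection*{Setting and notation}
The base field $k$ is algebraically closed of characteristic $0$. A \emph{tensor category} is an essentially small, $k$-linear, abelian, rigid symmetric monoidal category in which objects have finite length, morphism spaces are finite-dimensional, and the unit $\one$ satisfies $\End(\one)=k$. Its tensor product is exact and $\one$ is simple. A \emph{tensor functor} is a $k$-linear exact strong symmetric monoidal functor. Tensor functors are faithful. We refer to \cite{Del90,EGNO} for these facts.

Throughout, $\Cc$ is a tensor category and $\Ind(\Cc)$ is its category of ind-objects. Algebras are associative and unital. An algebra, Lie algebra or module \emph{in $\Cc$} is an object of $\Cc$, and so has finite length.

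For $V\in\Cc$ we write $\gl(V)=V\ot V^*$. This is an algebra with unit $z:\one\to\gl(V)$. The evaluation defines the trace $\gl(V)\to\one$, which vanishes on commutators and sends $z$ to the dimension $\dim V\in k$. The kernel of the trace is the Lie algebra $\fsl(V)$. A module $M$ over a Lie algebra $\fg$ is \emph{faithful} if $\fg\to\gl(M)$ is a monomorphism.

\subsection*{Growth}
The category $\Cc$ has \emph{moderate growth} if, for each object $X$, the length of $X^{\ot n}$ is bounded by an exponential function of $n$. We call an object \emph{Schur-infinite} if no Schur functor annihilates it. Schur functors preserve monomorphisms, so an object with a Schur-infinite subobject is Schur-infinite.

We need two results of Deligne \cite[0.5 and 0.6]{Del02}. First, $\Cc$ has moderate growth if and only if it has no Schur-infinite object. Second, in that case the tensor subcategory generated by any object is equivalent to $\Rep(G,\epsilon)$, for an affine algebraic supergroup $G$ and an element $\epsilon\in G(k)$ that acts on $G$ by the parity automorphism. Here $\Rep(G,\epsilon)$ consists of the finite-dimensional representations on which $\epsilon$ acts by parity.

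\subsection*{Points}
Let $R$ be a commutative algebra in $\Ind(\Cc)$. For $X\in\Cc$ we put
$$X(R)=\Hom(\one,X\ot R).$$
This is a left exact functor of $X$. It takes algebras and Lie algebras in $\Cc$ to ordinary algebras and Lie algebras over $k$. For instance, $\gl(V)(R)$ is the endomorphism algebra of the $R$-module $V\ot R$. If $R\neq0$, the unit $\one\to R$ is a monomorphism, and therefore $X(\one)\to X(R)$ is injective.

\subsection*{Enveloping algebras and Sweedler duals}
The enveloping algebra $U(\fg)$ of a Lie algebra $\fg$ in $\Cc$ is a cocommutative Hopf algebra in $\Ind(\Cc)$. An ideal $I$ of an algebra $B$ in $\Ind(\Cc)$ is \emph{cofinite} if $B/I$ lies in $\Cc$. The \emph{Sweedler dual}
$$U(\fg)^\circ=\varinjlim\,(U(\fg)/I)^*,$$
where $I$ runs over the cofinite ideals, is a commutative Hopf algebra in $\Ind(\Cc)$.

For a Hopf algebra $H$ in $\Ind(\Cc)$, the \emph{indecomposables} $Q(H)=\ker\varepsilon/(\ker\varepsilon)^2$ form a Lie coalgebra. It is a quotient of $H$, equipped with the commutator cobracket. If $H$ is commutative, the Lie algebra of the affine group scheme $\operatorname{Spec}H$ is the dual of $Q(H)$. Accordingly, an \emph{embedding} of $\fg$ in this Lie algebra is an epimorphism of Lie coalgebras $Q(H)\to\fg^*$.

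The transposes of the morphisms $\fg\to U(\fg)/I$ combine to a morphism of Lie coalgebras $U(\fg)^\circ\to\fg^*$. It factors through the indecomposables, because $\fg$ is primitive in $U(\fg)$. This defines the morphism $q_\fg$ of \equref{q}.

\begin{proposition}\prlabel{linear}
For a Lie algebra $\fg$ in $\Cc$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\fg$ has a faithful module in $\Cc$.
\item There is a monomorphism of Lie algebras from $\fg$ to an algebra $A$ in $\Cc$.
\item $q_\fg$ is an epimorphism.
\item $\fg$ embeds in the Lie algebra of an affine group scheme in $\Cc$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a)$\Rightarrow$(b), take $A=\gl(M)$. Given (b), let $I$ be the kernel of $U(\fg)\to A$. Then $(U(\fg)/I)^*\to\fg^*$ is an epimorphism, which proves (c). Clearly (c) implies (d).

Assume (d), and let $q:H\to Q(H)\to\fg^*$ be the resulting epimorphism of Lie coalgebras. Through $q$, each right $H$-comodule is a $\fg$-module. For a subobject $X\subset H$ of finite length, $\Delta^{-1}(X\ot H)$ is a right subcomodule contained in $X$, and $H$ is the directed union of these subcomodules. Since $\fg^*$ has finite length, $q$ restricts to an epimorphism on one of them, say $M$. The composite
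$$\fg\longrightarrow M\ot M^*\xrightarrow{\ \varepsilon\ot M^*\ }M^*$$
is the transpose of $q|_M$. Hence it is a monomorphism, and $M$ is faithful.
\end{proof}

We call $\fg$ \emph{linear} if it satisfies these conditions, and we say that \emph{Ado's theorem holds in $\Cc$} if every Lie algebra in $\Cc$ is linear.

\begin{lemma}\lelabel{cofinite}
If $\fg$ is a Lie algebra in $\Cc$ and $I$ is a cofinite ideal of $B=U(\fg)$, then all powers of $I$ are cofinite.
\end{lemma}

\begin{proof}
Let $B_d$ be the image of $\bigoplus_{i\leq d}\fg^{\ot i}$ in $B$. Choose $d$ with $B=B_d+I$, and put $X=I\cap B_{d+1}$. Then $B_{d+1}=B_d+X$. So $B_d+BX$ is stable under left multiplication by $\fg$, and therefore equals $B$. It follows that $I=(I\cap B_d)+BX=BX$, and hence $I^j=BX^j$. Thus $I^j/I^{j+1}$ is a quotient of $(B/I)\ot X^{\ot j}$, which lies in $\Cc$.
\end{proof}

\section{Lie algebras that are not detected by their Sweedler dual}\selabel{counter}

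\subsection{Objects of dimension zero}
Our construction starts from a Schur-infinite object of dimension $0$. Such objects are easy to find.

\begin{lemma}\lelabel{zero}
Let $X\in\Cc$ be Schur-infinite. Suppose that $\Cc$ has a non-zero object of dimension $0$, or that $\dim X$ is algebraic over $\QQ$. Then $\Cc$ has a Schur-infinite object of dimension $0$.
\end{lemma}

\begin{proof}
If $W\neq0$ has dimension $0$, then $X\ot W\ot W^*$ has dimension $0$ and contains $X$. So it suffices to construct $W$ when $t=\dim X$ is algebraic.

Let $m\in\ZZ[x]$ be a polynomial of degree $r$ with positive leading coefficient and $m(t)=0$. Write $\delta$ for the difference operator, $(\delta m)(x)=m(x+1)-m(x)$. For a large integer $N$, the integers $(\delta^jm)(N)$ with $0\leq j\leq r$ are positive. Newton's formula $m(x)=\sum_j(\delta^jm)(N)\binom{x-N}{j}$ gives
$$m(x)\binom xN=\sum_{j=0}^r c_j\binom{x}{N+j},\qquad c_j=(\delta^jm)(N)\binom{N+j}{j}>0.$$
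The exterior power $\Lambda^nX$ is non-zero and has dimension $\binom tn$. Hence $W=\bigoplus_j(\Lambda^{N+j}X)^{\oplus c_j}$ is non-zero and has dimension $m(t)\binom tN=0$.
\end{proof}

\subsection{Doubling after base change}
We use the following theorem. It is proved in \cite[Theorem 1]{EHS} over the complex numbers, and in \cite[Theorem 4.2.1]{Cou} over general $k$.

\begin{theorem}[Entova-Aizenbud, Hinich, Serganova]\thlabel{EHS}
There is a tensor category $\Vv_0$, with an object $V_0$, that has the following property. For every Schur-infinite object $X$ of dimension $0$ in a tensor category $\Cc$, there is a tensor functor $\Vv_0\to\Cc$ sending $V_0$ to $X$.
\end{theorem}

The next statement follows from this, because any two tensor functors become isomorphic after a base change \cite[\S8]{Del90}. We include the argument.

\begin{proposition}\prlabel{double}
Let $V\in\Cc$ be Schur-infinite of dimension $0$. There is a non-zero commutative algebra $R$ in $\Ind(\Cc)$ and an isomorphism of $R$-modules
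$$V\ot R\cong(V\ot R)\oplus(V\ot R).$$
\end{proposition}

\begin{proof}
Both $V$ and $V\oplus V$ are Schur-infinite of dimension $0$. By \thref{EHS} there are tensor functors $F,G:\Vv_0\to\Cc$ with $FV_0=V$ and $GV_0=V\oplus V$. As $k$ is algebraically closed, the Deligne product $\Aa=\Vv_0\boxtimes\Vv_0$ is a tensor category, and there are tensor functors
$$\Phi:\Aa\to\Vv_0,\quad X\boxtimes Y\mapsto X\ot Y,\qquad\qquad \Psi:\Aa\to\Cc,\quad X\boxtimes Y\mapsto FX\ot GY,$$
see \cite[\S5]{Del90}. We extend them to ind-objects.

The functor $\Phi$ then has a right adjoint $\Phi_*$, which is lax symmetric monoidal. Thus $L=\Phi_*(\one)$ is a commutative algebra. It is non-zero since $\Hom(\one,L)=\End(\one)$. Every $Z\in\Aa$ is rigid, so the projection morphism $Z\ot L\to\Phi_*\Phi Z$ is an isomorphism of $L$-modules. Since $\Phi(V_0\boxtimes\one)\cong\Phi(\one\boxtimes V_0)$, we obtain an isomorphism of $L$-modules
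$$(V_0\boxtimes\one)\ot L\cong(\one\boxtimes V_0)\ot L.$$
Apply $\Psi$ and put $R=\Psi L$. By exactness $R$ contains $\one$, so $R\neq0$.
\end{proof}

\subsection{Integrality of the identity}
We say that an element of a $k$-algebra, for example an endomorphism, \emph{has weights in $[-n,n]$} if it is a root of $\prod_{i=-n}^n(x-i)$. We call it \emph{integral} if this holds for some $n$. If $a$ and $b$ commute and have weights in $[-n,n]$ and $[-n',n']$, then $a\pm b$ has weights in $[-n-n',n+n']$. In particular, a $\ZZ$-linear combination of commuting integral elements is integral.

An \emph{$\fsl_2$-triple} is a triple $(e,h,f)$ with $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$. The following fact is classical.

\begin{lemma}\lelabel{sl2}
If $(e,h,f)$ is an $\fsl_2$-triple in a $k$-algebra $B$ and $e^n=f^n=0$, then $h$ is integral.
\end{lemma}

\begin{proof}
Let $\fsl_2$ act on $B$ by left multiplication. For $b\in\ker e$ we have
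$$0=e^nf^nb=n!\,h(h-1)\cdots(h-n+1)b.$$
The operator $e^j$ embeds $\ker e^{j+1}/\ker e^j$ in $\ker e$, and $he^j=e^j(h+2j)$. Since $B=\ker e^n$, the element $h$ is algebraic over $k$. The image of $U(\fsl_2)$ in $B$ is spanned by the monomials $f^ih^je^l$, so it is a finite-dimensional $\fsl_2$-module. Therefore $h$ acts on it diagonalizably, with integer eigenvalues.
\end{proof}

If $\dim V=0$, then $z$ has trace zero, and so it is a central element of $\fsl(V)$.

\begin{theorem}\thlabel{integral}
Let $V\in\Cc$ be Schur-infinite of dimension $0$. Let $A$ be an algebra in $\Cc$ and $\rho:\fsl(V)\to A$ a morphism of Lie algebras. Then $\rho(z)\in A(\one)$ is integral.
\end{theorem}

\begin{proof}
We may replace $A$ by the subalgebra generated by the image of $\rho$. Because $A$ has finite length, there is an $N$ for which multiplication gives an epimorphism
\begin{equation}\eqlabel{width}
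\bigoplus_{i=0}^N\fsl(V)^{\ot i}\longrightarrow A.
\end{equation}
Choose $R$ as in \prref{double} and put $E=\gl(V)(R)$. The Lie algebra $\fsl(V)(R)$ is the kernel of the trace on $E$, so it contains all commutators. As $A(\one)\to A(R)$ is an injective algebra map, it is enough to show that $\rho(z)$ is integral in $A(R)$.

\emph{Step 1. We write $z$ as a combination of commuting coroots.} Applying \prref{double} twice, we find decompositions
$$V\ot R=W_1\oplus W_2,\qquad W_2=W_3\oplus W_4,$$
in which each $W_i$ is isomorphic to $V\ot R$. Let $p_i\in E$ be the corresponding idempotents. They commute, and $z=p_1+p_2$ and $p_2=p_3+p_4$. For $j=2,3,4$, an isomorphism $W_j\cong W_1$ and its inverse give elements $e_j\in p_1Ep_j$ and $f_j\in p_jEp_1$ with $e_jf_j=p_1$ and $f_je_j=p_j$. Put $h_j=p_1-p_j$. Since $p_1$ and $p_j$ are orthogonal, $(e_j,h_j,f_j)$ is an $\fsl_2$-triple. It consists of commutators, so it lies in $\fsl(V)(R)$. The $h_j$ commute, and
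\begin{equation}\eqlabel{swindle}
2h_3+2h_4-3h_2=(4p_1-2p_2)-(3p_1-3p_2)=z.
\end{equation}

\emph{Step 2. Each $\rho(h_j)$ is integral.} Write $(e,h,f)$ for one of the three triples. We have $h^3=h$. So left and right multiplication by $h$ are commuting endomorphisms of the $R$-module $\gl(V)\ot R$ with weights in $[-1,1]$. Hence $\ad h$ has weights in $[-2,2]$ on $\gl(V)\ot R$, and on its submodule $\fsl(V)\ot R$. Extended as a derivation to the $i$-th tensor power over $R$, which is $\fsl(V)^{\ot i}\ot R$, it has weights in $[-2i,2i]$.

After tensoring with $R$, the epimorphism \equref{width} intertwines these operators with $\ad\rho(h)$. Therefore $\ad\rho(h)$ has weights in $[-2N,2N]$ on $A\ot R$, and hence on $A(R)$. On the other hand, $\ad\rho(h)$ multiplies $\rho(e)^{N+1}$ by $2N+2$ and $\rho(f)^{N+1}$ by $-2N-2$. Both elements must vanish, and $\rho(h)$ is integral by \leref{sl2}.

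By \equref{swindle}, $\rho(z)$ is a $\ZZ$-linear combination of commuting integral elements.
\end{proof}

\begin{remark}
Step 1 takes place in a copy of Leavitt's algebra of type $(1,2)$ \cite{Lea}. It is a form of the familiar argument that an object isomorphic to its double has class zero in $K_0$. The hypothesis that $V$ is Schur-infinite is needed: for the super vector space $V=k^{1|1}$, the element $z$ acts on Kac modules by arbitrary scalars.
\end{remark}

\subsection{The counterexamples}
Let $V$ be Schur-infinite of dimension $0$, and let $z_1,z_2$ be the two copies of $z$ in $\fsl(V)\oplus\fsl(V)$. For $\alpha\in k$ we define
$$\fg_\alpha(V)=\bigl(\fsl(V)\oplus\fsl(V)\bigr)/\langle z_2-\alpha z_1\rangle,$$
where $\langle x\rangle$ denotes the image of a morphism $x$ with source $\one$. The class of $z_1$ is non-zero and central. The quotient by it is
$$\overline{\fg}(V)=\fsl(V)/\langle z\rangle\oplus\fsl(V)/\langle z\rangle,$$
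which does not depend on $\alpha$.

\begin{theorem}\thlabel{counter}
The Lie algebra $\fg_\alpha(V)$ is linear if and only if $\alpha\in\QQ$. If $\alpha\notin\QQ$, then
\begin{enumerate}[(i)]
\item $z_1$ acts as zero on every $\fg_\alpha(V)$-module in $\Cc$;
\item the quotient map induces an isomorphism of Hopf algebras $U(\overline{\fg}(V))^\circ\cong U(\fg_\alpha(V))^\circ$;
\item no tensor functor $F:\Cc\to\Dd$ takes $\fg_\alpha(V)$ to a linear Lie algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $\alpha\notin\QQ$, and let $\rho$ be a Lie algebra morphism from $\fg_\alpha(V)$ to an algebra $A$ in $\Cc$. By \thref{integral}, both $\rho(z_1)$ and $\rho(z_2)=\alpha\rho(z_1)$ are integral. So $\rho(z_1)$ is diagonalizable, and each of its eigenvalues is an integer $n$ with $\alpha n\in\ZZ$. Thus $\rho(z_1)=0$. This proves (i), and shows that $\fg_\alpha(V)$ is not linear. It also shows that every cofinite ideal of $U(\fg_\alpha(V))$ contains $z_1$, which gives (ii). For (iii), note that $FV$ is Schur-infinite of dimension $0$, and that $F\fg_\alpha(V)=\fg_\alpha(FV)$.

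Now let $\alpha=a/b$, with integers $a$ and $b>0$. Let the two copies of $\fsl(V)$ act on the two factors of $M=V^{\ot b}\ot V^{\ot a}$, where a negative power means a power of $V^*$. Then $z_1$ acts by $b$ and $z_2$ by $a$. So $M$ is a $\fg_\alpha(V)$-module on which $z_1$ is non-zero. The centre of the algebra $\gl(V)$ is $\langle z\rangle$, so the adjoint action of $\fg_\alpha(V)$ on $\gl(V)\oplus\gl(V)$ has kernel $\langle z_1\rangle$. The direct sum of these two modules is faithful.
\end{proof}

\section{The classical result of Ado and moderate growth}\selabel{Ado}

\subsection{A uniform version of Ado's theorem}
To transport Ado's theorem to a tensor category, we need a faithful module that is constructed without choices, and in a number of steps that does not depend on the dimension. The proof below is the classical one by semisimple splitting (compare \cite{Ner}), with a record of the composition factors that occur.

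\begin{proposition}\prlabel{uniform}
Let $\fg$ be an ordinary finite-dimensional Lie algebra over an algebraically closed field of characteristic $0$. Let $A$ be the image of $U(\fg)$ in $\End(\fg)$, and suppose that the Jacobson radical $J$ of $A$ satisfies $J^c=0$. Let $I\subset U(\fg)$ be the annihilator of $\bigoplus_{j=0}^{c+1}\fg^{\ot j}$. Then $\fg\cap I^{c+2}=0$.
\end{proposition}

\begin{proof}
Let $H\subset GL(\fg)$ be the smallest closed subgroup whose Lie algebra $\fh$ contains $\ad\fg$. Then $H$ is connected, $\fh$ consists of derivations, $\fh\subset A$, and $[\fh,\fh]\subset\ad\fg$ \cite[\S7]{Bor}. By \cite{Mos} we can write $H=L\ltimes H_u$, with $L$ reductive and $H_u$ the unipotent radical. Correspondingly $\fh=\fl\ltimes\fu$, and $\fl=\fl'\oplus\ft$ with $\fl'$ semisimple and $\ft$ central in $\fl$. The $H$-submodules of $\fg$ are its $A$-submodules, and $\fu$ kills every simple $H$-module. Hence $\fu\subset J$.

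We have $\fl'\subset\ad\fg$, and $\ad^{-1}(\fl')$ is a central extension of $\fl'$. Its derived algebra $\fs$ is mapped isomorphically onto $\fl'$. For $D\in\ft$ and $s\in\fs$ we have $\ad(Ds)=[D,\ad s]=0$. So $D\fs$ is central, and $D\fs=D[\fs,\fs]=0$.

Form the semidirect product $\fe=\ft\ltimes\fg$. Its action on $\fg$ is a morphism $\fe\to\fh$. Let $\pi:\fe\to\fl$ be the composite with the projection, and put $\fn=\ker\pi$. The subalgebra $\ft\oplus\fs$ is mapped isomorphically onto $\fl$, and we identify the two. Thus $\fe=\fl\ltimes\fn$, and as $\fl$-modules
\begin{equation}\eqlabel{n}
\fn\cong\fe/(\ft\oplus\fs)\cong\fg/\fs.
\end{equation}
Moreover $[\fn,\fn]\subset\fg$, and $\fn$ acts on $\fg$ through $\fu\subset J$. So all brackets of $c+2$ elements of $\fn$ vanish. If $\fm$ is the augmentation ideal of $U(\fn)$, then $\fn\cap\fm^{c+2}=0$ by Birkhoff's theorem \cite{Bir}.

Let $\fe$ act on $M=U(\fn)/\fm^{c+2}$, with $\fn$ acting by left multiplication and $\fl$ by derivations. On each layer $\fm^j/\fm^{j+1}$, where $0\leq j\leq c+1$, the action factors through $\pi$. By \equref{n}, this layer is a quotient of the $\fl$-module $\fg^{\ot j}$. Viewed as an $H$-module through $H\to L$, the latter is the direct sum of the composition factors of the $H$-module $\fg^{\ot j}$. Therefore $I$ kills every layer, and $I^{c+2}M=0$.

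Finally, let $x\in\fg\cap I^{c+2}$. Then $\ad x=0$, so $x\in\fn$. As $x$ kills $1\in M$, we have $x\in\fn\cap\fm^{c+2}=0$.
\end{proof}

\subsection{Categories of moderate growth}
The next result is an equivariant form of Ado's theorem for Lie superalgebras. As in \cite{Kac}, it is obtained by induction from the even part.

\begin{proposition}\prlabel{moderate}
Ado's theorem holds in every tensor category of moderate growth.
\end{proposition}

\begin{proof}
By Deligne's theorem, we may assume that the given Lie algebra $\fg$ lies in $\Rep(G,\epsilon)$. So $\fg$ is a finite-dimensional Lie superalgebra on which $G$ acts by automorphisms. Let $G_{\bar0}$ be the underlying algebraic group of $G$. A representation of $G$ is the same as a super vector space with compatible actions of $G_{\bar0}$ and $\Lie(G)$ \cite{Mas}.

Apply \prref{uniform} to $\fg_{\bar0}$, and put $M_0=U(\fg_{\bar0})/I^{c+2}$. This is a faithful $\fg_{\bar0}$-module, and it is finite-dimensional by \leref{cofinite}. The ideal $I$ is invariant under all automorphisms of $\fg_{\bar0}$. So $G_{\bar0}$ acts on $M_0$, with $\epsilon$ acting trivially. Let $\fb=\Lie(G)\ltimes\fg$. Then $M_0$ is a $\fb_{\bar0}$-module, and
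$$M=U(\fb)\ot_{U(\fb_{\bar0})}M_0$$
is finite-dimensional by the Poincar\'e--Birkhoff--Witt theorem.

The group $G_{\bar0}$ acts diagonally on $M$. The derivative of this action is the action of $\Lie(G)_{\bar0}\subset\fb$, and $\epsilon$ acts by parity. Hence $M\in\Rep(G,\epsilon)$. The action $\fg\ot M\to M$ commutes with $G_{\bar0}$ and with $\Lie(G)$, so it is a morphism in this category. Again by the Poincar\'e--Birkhoff--Witt theorem, the map $\fg\to M$, $x\mapsto x\ot1$, is injective. Thus $M$ is faithful.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\thlabel{main}
Let $\Cc$ be a tensor category. Suppose that $\Cc$ has a non-zero object of dimension $0$, or that the dimensions of all its objects are algebraic over $\QQ$. Then the following are equivalent.
\begin{enumerate}[(i)]
\item $\Cc$ has moderate growth.
\item Every Lie algebra in $\Cc$ has a faithful module in $\Cc$.
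\item Every Lie algebra in $\Cc$ embeds in the Lie algebra of an affine group scheme in $\Cc$.
\item $q_\fg:Q(U(\fg)^\circ)\to\fg^*$ is an epimorphism for every Lie algebra $\fg$ in $\Cc$.
\end{enumerate}
\end{theorem}

\begin{proof}
The last three conditions are equivalent by \prref{linear}, and they follow from (i) by \prref{moderate}. If (i) fails, then $\Cc$ has a Schur-infinite object. By \leref{zero} it has one of dimension $0$, say $V$. By \thref{counter}, the Lie algebra $\fg_{\sqrt2}(V)$ violates (ii).
\end{proof}

The hypothesis is automatic when $k=\overline{\QQ}$. It also disappears if odd objects are allowed. Let $s\Cc$ be the category of $\ZZ_2$-graded objects of $\Cc$, with the symmetry twisted by the sign rule. A \emph{Lie superalgebra} in $\Cc$ is a Lie algebra in $s\Cc$.

\begin{corollary}\colabel{super}
An arbitrary tensor category $\Cc$ has moderate growth if and only if every Lie superalgebra in $\Cc$ has a faithful module in $s\Cc$.
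\end{corollary}

\begin{proof}
The category $s\Cc$ has moderate growth if and only if $\Cc$ does. The sum of an even and an odd copy of $\one$ has dimension $0$, so \thref{main} applies to $s\Cc$.
\end{proof}

\section{Applications to Deligne's categories}\selabel{Deligne}

\subsection{Categories with a fibre functor to an ultraproduct}
Let $K$ be an algebraically closed field of characteristic $0$, and $\Uu$ a non-principal ultrafilter on $\NN$. The phrase ``almost all'' refers to $\Uu$. The objects of the category $\Vect_K^\Uu$ are the sequences $(W_n)$ of finite-dimensional $K$-vector spaces. Its morphisms are sequences of linear maps, two of which are identified if they agree for almost all $n$. This is a rigid abelian symmetric monoidal category, in which tensor products, duals, kernels and images are computed termwise. The endomorphism ring of its unit is the ultrapower $K^\Uu$, an algebraically closed field.

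\begin{theorem}\thlabel{ultra}
If there is a faithful exact strong symmetric monoidal functor $\omega:\Cc\to\Vect_K^\Uu$, then Ado's theorem holds in $\Cc$.
\end{theorem}

\begin{proof}
Let $\fg$ be a Lie algebra in $\Cc$. Then $\omega(\fg)$ is represented by a sequence of ordinary Lie algebras $\fg_n$.

Let $A\subset\gl(\fg)$ be the subalgebra generated by $\ad\fg$. By finiteness of length, the images of $\bigoplus_{i\leq d}\fg^{\ot i}$ and of $\bigoplus_{i\leq d+1}\fg^{\ot i}$ in $A$ agree for large $d$. The same then holds for almost all $\fg_n$. Thus $\omega(A)=(A_n)$, where $A_n$ is the image of $U(\fg_n)$ in $\End(\fg_n)$.

Let $J$ be the kernel of the morphism $A\to A^*$ given by the trace form of $\gl(\fg)$. It is an ideal of $A$. In characteristic $0$, the kernel of the trace form on $A_n$ is its Jacobson radical $J_n$, so $\omega(J)=(J_n)$. By finiteness of length, $J^c=J^{c+1}$ for some $c\geq1$. Then $J_n^c=J_n^{c+1}$, and hence $J_n^c=0$, for almost all $n$.

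Let $I\subset U(\fg)$ be the annihilator of $Y=\bigoplus_{j=0}^{c+1}\fg^{\ot j}$, and define $I_n\subset U(\fg_n)$ in the same way. By \leref{cofinite}, the algebra $U(\fg)/I^{c+2}$ lies in $\Cc$. It remains to show that the kernel $Z$ of $\fg\to U(\fg)/I^{c+2}$ is zero.

We work in the tensor algebra of $\fg$. Let $X_d$ be the kernel of the action morphism $\bigoplus_{i\leq d}\fg^{\ot i}\to\gl(Y)$. Let $S$ be the subobject of defining relations of $U(\fg)$, and put $S_d=\sum_{i+j\leq d}\fg^{\ot i}\ot S\ot\fg^{\ot j}$. Then $Z$ is the increasing union of the subobjects
$$Z_d=\fg\cap\bigl(X_d^{\,c+2}+S_d\bigr).$$
Each $Z_d$ is obtained from $\fg$ and its bracket by finitely many tensor products, duals, direct sums, kernels and images. So $\omega(Z_d)$ is the sequence of subspaces obtained from the $\fg_n$ by the same operations. These subspaces lie in $\fg_n\cap I_n^{c+2}$, which is zero for almost all $n$ by \prref{uniform}. Since $\omega$ is faithful, $Z_d=0$ for every $d$.
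\end{proof}

\subsection{Ado's theorem in complex rank}
For $t\in k$, Deligne \cite{Del07} considered the universal $k$-linear Karoubian symmetric monoidal categories generated by a rigid object $X$ of dimension $t$ that carries, respectively, no further structure, a non-degenerate symmetric form, or the structure of an \'etale algebra. For $t\notin\ZZ$ they are semisimple tensor categories. In general they embed faithfully in their abelian envelopes, which are tensor categories \cite{EHS,Cou,CO}. We denote these tensor categories by $\Rep(GL_t)$, $\Rep(O_t)$ and $\Rep(S_t)$.

\begin{theorem}\thlabel{Deligne}
Let $\Cc$ be one of $\Rep(GL_t)$, $\Rep(O_t)$ and $\Rep(S_t)$. Then Ado's theorem holds in $\Cc$ if and only if $t$ is transcendental over $\QQ$.
\end{theorem}

\begin{proof}
The permutations of $X^{\ot n}$ are distinct elements of the diagram basis of $\End(X^{\ot n})$. So they are linearly independent, and $X$ is Schur-infinite. If $t$ is algebraic, Ado's theorem fails by \leref{zero} and \thref{counter}.

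For transcendental $t$ we use Deligne's ultraproduct description of these categories (see \cite{Har}). Extend $t$ to a transcendence basis $\{t\}\sqcup T$ of $k$ over $\QQ$, and let $K$ be the algebraic closure of $\QQ(T)$ in $k$. The element $(n)_{n\in\NN}$ of $K^\Uu$ is transcendental over $K$. Since $K^\Uu$ is algebraically closed, there is an embedding $k\to K^\Uu$ that sends $t$ to this element. It makes $\Vect_K^\Uu$ a $k$-linear category in which the object $(K^n)_n$ has dimension $t$. This object has an evident symmetric form and an evident structure of \'etale algebra. The universal property therefore gives a strong symmetric monoidal functor $\omega:\Cc\to\Vect_K^\Uu$.

The functor $\omega$ is exact, because $\Cc$ is semisimple. If $Y\neq0$, then $\one$ is a summand of $Y\ot Y^*$, so $\omega(Y)\neq0$. Hence $\omega$ is faithful, and \thref{ultra} applies.
\end{proof}

\begin{remark}
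The counterexamples are explicit, and they occur in semisimple categories. In $\Rep(GL_{-1})$ one can take $V=\one\oplus X$. In the semisimple category $\Rep(GL_{1/2})$ one can take $V=X\oplus(\Lambda^2X)^{\oplus4}$, which has dimension $\frac12-\frac48=0$. The Delannoy category of Harman, Snowden and Snyder \cite{HSS} is semisimple, does not have moderate growth, and is generated by an object of dimension $-1$. By \thref{main}, Ado's theorem fails there as well.
\end{remark}

\subsection*{Closing remarks}
For Lie superalgebras, \coref{super} determines all tensor categories of characteristic $0$ in which Ado's theorem and Lie's third theorem hold. For Lie algebras one case is left. It consists of the categories of non-moderate growth in which no non-zero object has dimension $0$. By \leref{zero}, all Schur-infinite objects of such a category have transcendental dimension. \thref{ultra} proves Ado's theorem for those that admit a fibre functor to an ultraproduct, and we do not know whether it holds for all of them. We have not treated positive characteristic, where the integrality argument of \thref{integral} does not apply.

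\end{document}
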